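\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Homomorphisms from the mapping class group]
{Homomorphisms from the mapping class group of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a compact nonorientable surface of genus $g$. We prove that if $N$ is closed and $g\ge 5$, then every endomorphism of the mapping class group $\Mod(N)$ either is an inner automorphism or has abelian image. For $g\ge 9$ and any number of boundary components, we classify the homomorphisms from $\Mod(N)$ to the pure mapping class group of a surface, orientable or not, whose genus is below a bound exponential in $g$. Up to a character of order two, they are induced by disjoint embeddings of copies of $N$ and of its orientation double cover. These are nonorientable counterparts of theorems of Castel, Aramayona--Souto and De Pool.
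\end{abstract}

\maketitle

\section{Introduction}

We write $N_{g,n}$ for the compact nonorientable surface of genus $g$ with $n$ boundary components and $\Sigma_{g,n}$ for the orientable one, omitting $n$ when it is zero. Throughout, $S$ is a connected surface of finite type with $\chi(S)<0$. It may be orientable or not, and it may have boundary and punctures. The mapping class group $\Mod(S)$ consists of the isotopy classes of all homeomorphisms of $S$ fixing $\partial S$ pointwise; orientation reversing maps are allowed. The classes that fix every puncture form the subgroup $\PMod(S)$. For $N=N_{g,n}$ with $g\ge 3$, the Dehn twists generate a subgroup $\T(N)$ of index $2$ in $\Mod(N)$ \cite{St2}.

Let $g\ge 5$. Atalan and Szepietowski \cite{ASz} proved that all automorphisms of $\Mod(N_g)$ are inner, and Irmak and Paris \cite{IP} extended this to injective homomorphisms from finite index subgroups into $\Mod(N_g)$. Szepietowski \cite{Sz} solved a problem of Korkmaz \cite[Problem 3.3]{K2} by showing that every homomorphism $\Mod(N_g)\to\Mod(N_h)$ with $h<g$ has abelian image. Stukow and Szepietowski \cite{SS} obtained a result of this kind for surfaces with boundary and $g\ge 13$. As far as we know, arbitrary homomorphisms have not been classified for any $h\ge g$. Our first theorem settles the case $h=g$.

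\begin{Theorem}\label{T:endo}
For $g\ge 5$, every endomorphism of $\Mod(N_g)$ either is an inner automorphism or has abelian image.
\end{Theorem}

An abelian quotient of $\Mod(N_g)$ has order at most $4$ for $g\ge 5$, and at most $2$ for $g\ge 7$ \cite{K1}. Examining the small genera as well, we get the following.

\begin{Corollary}\label{C:endo}
The group $\Mod(N_g)$ has an endomorphism with infinite image which is not an automorphism if and only if $g=4$.
\end{Corollary}

We turn to larger targets. An \emph{embedded cover} of a compact connected surface $F$ in $S$ is a covering map $q\colon Y\to F$ of the following kind. The total space $Y$ is a compact subsurface of the interior of $S$, possibly disconnected or empty. On each component of $Y$ the map $q$ is a homeomorphism or, if $F$ is nonorientable, possibly the orientation double cover. Lift a homeomorphism of $F$ to $Y$, taking the orientation preserving lift on each double cover, and extend it by the identity. This defines a homomorphism
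\[q^*\colon\Mod(F)\to\PMod(S).\]
For $N=N_{g,n}$ we call $\varphi\colon\Mod(N)\to\Mod(S)$ \emph{standard} if there are an embedded cover $q$ of $N$ in $S$ and an element $z\in\Mod(S)$, with $z^2=1$ and centralizing the image of $q^*$, such that
\[\varphi(f)=\begin{cases}q^*(f)&\text{if } f\in\T(N),\\ q^*(f)z&\text{if } f\notin\T(N).\end{cases}\]
Let $\tilde g(S)$ be the genus of $S$ if $S$ is orientable, and the genus of its orientation double cover otherwise. Thus $\tilde g(N_h)=h-1$. We always set $\rho=\lfloor (g-1)/2\rfloor$.

\begin{Theorem}\label{T:exp}
Let $g\ge 9$, $n\ge 0$ and $\tilde g(S)\le 3\cdot 2^{\rho-3}$. Then every homomorphism $\Mod(N_{g,n})\to\PMod(S)$ is standard.
\end{Theorem}

\begin{Corollary}\label{C:closed}
Let $g$ and $S$ be as in Theorem \ref{T:exp}, and suppose that the image of $\varphi\colon\Mod(N_g)\to\PMod(S)$ has more than two elements. Then one of the following holds.
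\begin{itemize}
\item[(a)] $S\cong N_g$ and $\varphi$ is induced by a homeomorphism.
\item[(b)] $S\cong\Sigma_{g-1}$ and $\varphi$ is standard, where $q\colon S\to N_g$ is an orientation double cover and $z$ is either trivial or the covering involution.
\end{itemize}
\end{Corollary}

Some exponential bound is necessary in Theorem \ref{T:exp} (Remark \ref{R:bound}), but we do not claim that ours is optimal. No bound is needed when twists are sent to multitwists.

\begin{Theorem}\label{T:multi}
Let $g\ge 7$ and $n\ge 0$. Suppose that $\varphi\colon\Mod(N_{g,n})\to\Mod(S)$ sends the Dehn twists about nonseparating curves with nonorientable complement to multitwists. Then $\varphi$ is standard.
\end{Theorem}

In the orientable case, automorphisms and injective endomorphisms were determined by Ivanov \cite{Iv} and Ivanov--McCarthy \cite{IM}. Castel \cite{Ca} and Aramayona--Souto \cite{AS} removed the injectivity assumption, the latter for targets of up to about twice the genus. De Pool \cite{DP} reached an exponential range. Our Theorems \ref{T:exp} and \ref{T:multi} use his results, while Theorem \ref{T:endo} does not.

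All three theorems rest on Proposition \ref{P:key}: a homomorphism is standard as soon as its restriction to one large orientable subsurface is induced by an embedded cover. For Theorem \ref{T:endo} we must also recognize the images of Dehn twists. As in \cite{Iv,IM,ASz}, we use a free abelian subgroup of maximal rank generated by conjugate twists. The difficulty is that an arbitrary endomorphism might lower its rank. We choose the twists so that, for any two of them, some mapping class inverts one and centralizes the other. Suitable powers of their images are then orthogonal for a natural inner product on multitwists, so the rank is preserved.

\section{Preliminaries}

If $F$ is a subsurface of $N$, we also write $\Mod(F)$ and $\T(F)$ for the images of these groups in $\Mod(N)$. To restrict a homomorphism to $\Mod(F)$ means to compose it with $\Mod(F)\to\Mod(N)$.

\subsection{Curves and Dehn twists.}
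Curves are simple and closed. A two-sided curve is \emph{trivial} if it bounds a disc, a once-punctured disc or a M\"obius band. A Dehn twist $t_a$ about a two-sided curve $a$ is right-handed for one of the two orientations of a neighbourhood of $a$, and $t_a=1$ exactly when $a$ is trivial. A \emph{multitwist} is a product of powers of twists about disjoint curves. A pair $(t_a,t_b)$ is a \emph{$2$-chain} if $a$ and $b$ meet once and both twists are right-handed for one orientation of a neighbourhood of $a\cup b$. We use the following facts; see \cite[Section 4]{St1} and \cite[Section 2]{IP}.
\begin{itemize}
\item[(T1)] A multitwist $f$ is uniquely a product of nonzero powers of twists about disjoint, nontrivial, pairwise nonisotopic curves. We denote the set of these curves by $\C(f)$. If two multitwists commute, then their curves are disjoint up to isotopy.
\item[(T2)] If nonzero powers of twists about two nonisotopic nontrivial curves satisfy the braid relation, then these powers are Dehn twists and form a $2$-chain.
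\end{itemize}

Let $N=N_{g,n}$ with $g\ge 3$. We call a two-sided curve on $N$ \emph{good} if its complement is connected and nonorientable. The curves of a $2$-chain are good. On a compact nonorientable surface any boundary circle can be reflected, keeping the others fixed, by sliding it along a one-sided loop. It follows from the classification of surfaces that all twists about good curves are conjugate in $\Mod(N)$, and so are all $2$-chains.

Let $a$ be a two-sided curve meeting a one-sided curve once. A neighbourhood of their union is a one-holed Klein bottle. It supports a \emph{crosscap transposition} $u$, which exchanges its two crosscaps and satisfies $ut_au^{-1}=t_a^{-1}$. The element $u$ acts with determinant $-1$ on $H_1(N_g;\mathbb{R})$, so $u\notin\T(N)$.

\subsection{Orientable subsurfaces.}
For an orientable surface, an embedded cover is a family of embeddings with disjoint images, called a multi-embedding in \cite{DP}.

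\begin{Theorem}[De Pool {\cite[Theorems 1.2 and 1.4]{DP}}]\label{T:DP}
Let $\Sigma$ be a compact orientable surface of genus $\rho\ge 3$ with nonempty boundary, let $S$ be orientable, and let $\theta\colon\Mod(\Sigma)\to\PMod(S)$ be a homomorphism. Assume that either
\begin{itemize}
\item[(a)] $\theta$ sends twists about nonseparating curves to multitwists, or
\item[(b)] $\rho\ge 4$ and $\tilde g(S)\le 3\cdot 2^{\rho-3}$.
\end{itemize}
Then $\theta=q^*$ for an embedded cover $q$ of $\Sigma$ in $S$.
\end{Theorem}

In \cite{DP} mapping classes preserve orientation. This makes no difference here, since $\Mod(\Sigma)$ is perfect.

\begin{Lemma}\label{L:descent}
Theorem \ref{T:DP} also holds for nonorientable $S$.
\end{Lemma}
\begin{proof}
Let $p\colon\tilde S\to S$ be the orientation double cover and $\tau$ its covering involution. Taking orientation preserving lifts gives an injection $\Mod(S)\to\Mod(\tilde S)$. This is proved in \cite{BC,GGM} when $\partial S=\emptyset$. The general case follows by capping the boundary with punctured discs, because a nontrivial product of boundary twists has a nontrivial lift.

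Let $\tilde\theta$ be the lift of $\theta$. As $\Mod(\Sigma)$ is perfect, $\tilde\theta$ takes values in $\PMod(\tilde S)$. By Theorem \ref{T:DP} it is induced by disjoint copies $\Sigma_1,\dots,\Sigma_k$ of $\Sigma$. For a nonseparating curve $a$ on $\Sigma$ we thus have $\tilde\theta(t_a)=\prod_j t_{a_j}$, where $a_j$ is the copy of $a$ in $\Sigma_j$. The curves $a_j$ are pairwise nonisotopic, because each is crossed once by a curve missing the others. Conjugation by $\tau$ fixes $\tilde\theta(t_a)$, so $\tau t_{a_j}\tau^{-1}=t_{a_{\pi(j)}}$ for a permutation $\pi$. Two curves meeting once give the same $\pi$, hence $\pi$ does not depend on $a$. Since $\tau$ reverses orientation, $\pi$ is an involution without fixed points.

Fix a $\tau$-invariant hyperbolic metric of finite area with geodesic boundary. Let $U_j$ be the open geodesically bounded subsurface filled by the curves $a_j$, as $a$ varies. It is isotopic to the interior of the union of $\Sigma_j$ with the discs and once-punctured discs bounded by components of $\partial\Sigma_j$. The $U_j$ are disjoint and $\tau(U_j)=U_{\pi(j)}$. Choose one $j$ in each orbit of $\pi$, isotope $\Sigma_j$ into $U_j$, and project by $p$. We obtain an embedded cover $q$ of $\Sigma$ in $S$ such that $q^*(t_a)$ lifts to $\tilde\theta(t_a)$ for every nonseparating $a$. These twists generate $\Mod(\Sigma)$, so $\theta=q^*$.
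\end{proof}

\subsection{Generators of the twist subgroup.}\label{ss:gens}
Let $N=N_{g,n}$ with $g=2\rho+1\ge 5$. Write $N=\Sigma\cup M$, where $\Sigma\cong\Sigma_{\rho,n+1}$ and $M$ is a M\"obius band with boundary $\mu$. Orient $\Sigma$, and take all twists about curves of $\Sigma$ to be right-handed. Cut $\Sigma$ along four disjoint nonseparating curves $x_0,x_1,x_2,c$ into
\begin{itemize}
\item a surface $Z$ of genus $\rho-2$ with boundary $x_0\cup x_1\cup\partial N$,
\item a pair of pants $\Pi$ with boundary $x_1\cup c\cup x_2$,
\item a four-holed sphere $V$ with boundary $x_0\cup c\cup x_2\cup\mu$.
\end{itemize}
Choose disjoint curves $y_1,y_2$ on $\Sigma$ as follows. The curve $y_1$ crosses each of $x_0,x_1,c$ once and misses $x_2$. The curve $y_2$ crosses each of $c,x_2$ once and misses $x_0,x_1$. Put $\alpha_i=y_i\cap V$.

Cutting $V\cup M$ along the arcs $\alpha_1,\alpha_2$ gives a M\"obius band $\bar M$. Its boundary is an octagon with sides, in cyclic order,
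\begin{equation}\label{E:oct}
x_2,\ \alpha_2^+,\ c,\ \alpha_1^+,\ x_0,\ \alpha_1^-,\ c,\ \alpha_2^-.
\end{equation}
Join $\alpha_2^+$ to $\alpha_1^-$ and $\alpha_1^+$ to $\alpha_2^-$ by two disjoint spanning (that is, nonseparating) arcs of $\bar M$, each crossing $M$ once. They close up to a two-sided curve $e$. It misses $x_0,x_1,x_2,c$ and crosses each of $y_1,y_2$ once. Since $e$ passes through $M$ once between these two crossings, we can choose $t_e$ so that
\begin{equation}\label{E:sign}
(t_{y_1},t_e)\quad\text{and}\quad(t_{y_2},t_e^{-1})\quad\text{are $2$-chains.}
\end{equation}

For $n\le 1$, the next lemma is close to a result of Omori \cite{O}.

\begin{Lemma}\label{L:genodd}
The group $\T(N)$ is generated by $\Mod(\Sigma)$ and $t_e$.
\end{Lemma}
\begin{proof}
Let $F_1$ and $F_2$ be regular neighbourhoods of $Z\cup y_1$ and $x_2\cup y_2$. The closure $W$ of their complement is homeomorphic to $N_{1,2}$. Since $\Mod(W)$ is generated by boundary twists, every mapping class which is the identity on $F_1$ and preserves $F_2$ with its orientation lies in $\Mod(\Sigma)$.

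Call a homeomorphism $v$ of $N$ a \emph{flip} if it is the identity on $F_1$ and preserves $F_2$, reversing its orientation. Then $v^2\in\Mod(\Sigma)$, and any two flips differ by an element of $\Mod(\Sigma)$. By \cite[Proposition 2.10]{ASz}, applied after capping $\partial N$ with punctured discs, $\Mod(N)$ is generated by $\Mod(\Sigma)$ and one crosscap transposition supported in $W\cup F_2$. In the proof of \cite[Lemma 3.7]{ASz}, the inverse of this transposition is multiplied on both sides by elements of $\Mod(\Sigma)$ to give a flip. Hence $\Mod(N)=\langle\Mod(\Sigma),v\rangle$ for every flip $v$.

The band $B=\Pi\cap W$ joins $F_1$ to $F_2$, and $\Sigma$ is a regular neighbourhood of $F_1\cup B\cup F_2$. The arcs of $e$ cut $\bar M$ into two rectangles. The one containing the sides $x_0$ and $x_2$ gives a second band $B'\subset W$ joining $F_1$ to $F_2$, and $e$ is a band sum of $x_0$ and $x_2$ along $B'$. Set $\Sigma'=F_1\cup B'\cup F_2$. The standard twist generators \cite[Section 2]{LP} show that $\Mod(\Sigma')$ is generated by $\Mod(F_1)$, $\Mod(F_2)$ and $t_e$.

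The complement of either band in $W$ is a M\"obius band. So some homeomorphism of $W$ takes $B$ to $B'$, preserves both boundary circles, and preserves the orientation of $W\cap F_1$. It reverses $W\cap F_2$, because the orientation of $F_1\cup F_2$ given by $\Sigma$ extends over $B$ but not over $B'$. After an isotopy it extends to a flip $v$ with $v(\Sigma)$ isotopic to $\Sigma'$. Therefore
\[\langle\Mod(\Sigma),t_e\rangle=\langle\Mod(\Sigma),v\Mod(\Sigma)v^{-1}\rangle.\]
This group contains $v^2$ and is normalized by $v$, so it has index at most $2$ in $\Mod(N)$. As it lies in $\T(N)$, it equals $\T(N)$.
\end{proof}

\begin{Lemma}\label{L:geneven}
Let $N=N_{g,n}$ with $g\ge 6$ even, and let $N'$ be the closure of the complement of a M\"obius band $M'\subset N$. Let $a$ be a two-sided curve meeting $M'$ in one spanning arc, such that the complement of $a\cup M'$ is nonorientable. Then $\T(N)$ is generated by $\T(N')$ and $t_a$.
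\end{Lemma}
\begin{proof}
All such pairs $(M',a)$ are equivalent under $\Mod(N)$. So, in the notation of \cite[Lemma 2.9]{ASz}, we may assume that $M'$ has core $c_{6,6}$ and $a=c_{5,6}$. By \cite[Proposition 2.10]{ASz}, $\Mod(N)$ is generated by $t_a$, by twists about curves missing $M'$, and by the transposition of the fifth and sixth crosscaps. This transposition is conjugate, by $t_{c_{4,5}}t_a$, to a transposition of the fourth and fifth crosscaps \cite[relation (R11)]{Sz}. Hence $\Mod(N)=\langle\Mod(N'),t_a\rangle$.

Choose a crosscap transposition $u$ supported off $a\cup M'$. Then $\Mod(N')=\langle\T(N'),u\rangle$. The group $\langle\T(N'),t_a\rangle$ contains $u^2$ and is normalized by $u$, and we conclude as in Lemma \ref{L:genodd}.
\end{proof}

\subsection{Frames.}\label{ss:frames}
The curves $y_1,c,y_2,e$ above form a cycle in which consecutive curves meet once and the other pairs are disjoint. Every loop made of one arc of each, in this order, is one-sided. We call four two-sided curves with these properties an \emph{odd square}. In $N_5$, the curve which runs through $B$, crosses $x_2$, runs through $B'$ and closes up in $Z\setminus y_1$ is one-sided and misses our odd square. Thus $N_{4,1}$ contains an odd square, and so does every nonorientable surface of genus at least $4$.

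Now let $N=N_{g,n}$ with $g\ge 5$ of either parity. Take an odd square $(y_1,c,y_2,e)$ in $N_{g-1,n}$ and a parallel copy $y_3$ of $y_2$. The curves $c$ and $e$ cut the annulus between $y_2$ and $y_3$ into two rectangles. Replacing a disc in one of them by a M\"obius band $M'$, we obtain $N$. We call $\{y_1,y_2,y_3,c,e\}$ a \emph{frame at $M'$}. Let $E\cong N_{1,2}$ be the subsurface between $y_2$ and $y_3$ that contains $M'$. Let $F$ be a regular neighbourhood of the union of the five curves, chosen so that $\partial M'\subset\partial F$. Note that $F$ is nonorientable of genus at least $3$.

\begin{Lemma}\label{L:frame}
For $i=1,2$ let $q_i$ be an embedded cover in $S$ of a subsurface of $N$ containing $F$, and assume that the base of $q_2$ contains $E$. Suppose that $q_1^*(t_x)=q_2^*(t_x)$ for each curve $x$ of the frame. Then some homeomorphism $h$ of $S$, isotopic to the identity, maps $q_1^{-1}(F)$ onto $q_2^{-1}(F)$ and satisfies $q_2h=q_1$ on $q_1^{-1}(F)$.
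\end{Lemma}
\begin{proof}
Under either cover, each lift of a curve $x$ of the frame projects homeomorphically. It is crossed once by a curve missing the other lifts of $x$. So the lifts of $x$ are nontrivial and pairwise nonisotopic.

We claim that $q_2$-lifts $\gamma,\gamma'$ of two different curves $x,x'$ of the frame are not isotopic either. Suppose they are. By intersection numbers, $x$ and $x'$ both lie in $\{c,e\}$ or both lie in $\{y_1,y_2,y_3\}$. Then $\gamma\cup\gamma'$ bounds an annulus $A$. If $\{x,x'\}\ne\{y_2,y_3\}$, then $x$ and $x'$ are opposite curves of an odd square. Lifts of the other two curves of this square cut $A$ into two rectangles. The boundary of such a rectangle is a two-sided loop projecting to a one-sided loop, which is impossible.

So let $x=y_2$ and $x'=y_3$, and let $\tilde E$ be the component of $q_2^{-1}(E)$ adjacent to $\gamma$. Either $\tilde E$ is nonorientable, or it contains two lifts of $y_2$. Hence $\tilde E\not\subset A$, and $A$ lies on the other side of $\gamma$. The lift of $c$ entering $A$ at $\gamma$ then meets a lift of $y_1$ before it leaves $A$. That lift of $y_1$ lies in $A$ and is isotopic to $\gamma$, a case already excluded. This proves the claim.

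By (T1), the $q_1$-lifts of each $x$ are isotopic to its $q_2$-lifts, with the same directions of twisting. In both systems the curves are pairwise nonisotopic and in minimal position, and no three of them meet pairwise. So one homeomorphism $h$ isotopic to the identity carries the first system to the second \cite[Lemma 2.9]{FM}. (The proof of that lemma applies to two-sided curves on nonorientable surfaces, by \cite{E}.)

Orient the five curves and their annular neighbourhoods, and pull these orientations back. The map $h$ respects the orientations of the neighbourhoods. Thus at each crossing it preserves the directions of both curves or reverses both. It preserves the direction of each lift of $c$, because it respects the labels of the three crossings with lifts of $y_1,y_2,y_3$. Consequently it preserves the directions and the sides of all the curves. A further isotopy makes $q_2h=q_1$ on the union of the curves, and then on its regular neighbourhood.
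\end{proof}

\section{Homomorphisms from $\Mod(N_{g,n})$}

In this section we prove Theorems \ref{T:exp} and \ref{T:multi}. Let $N=N_{g,n}$ with $g\ge 5$. Let $\Sigma\subset N$ be an orientable subsurface of genus $\rho$ whose complement consists of one M\"obius band if $g$ is odd, and of two if $g$ is even.

\begin{Proposition}\label{P:key}
Let $\varphi\colon\Mod(N)\to\Mod(S)$ be a homomorphism whose restriction to $\Mod(\Sigma)$ is induced by an embedded cover of $\Sigma$. Then $\varphi$ is standard.
\end{Proposition}

We first determine $\varphi$ on $\T(N)$, treating odd genus in Lemma \ref{L:odd} and deducing the even case in Lemma \ref{L:even}. Then we pass to $\Mod(N)$ by a centralizer argument, as in \cite{Iv,ASz}. In both lemmas $\varphi$ is as in the proposition.

\begin{Lemma}\label{L:odd}
If $g$ is odd, then $\varphi=q^*$ on $\T(N)$ for some embedded cover $q$ of $N$.
\end{Lemma}
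\begin{proof}
We use the notation of Subsection \ref{ss:gens}. Let $q\colon\Sigma^1\sqcup\dots\sqcup\Sigma^k\to\Sigma$ be the given cover. Orient each $\Sigma^j$ by means of $q$, and mark the copies of curves and subsurfaces in $\Sigma^j$ by the superscript $j$. We will extend $q$ over $M$ so that $\varphi(t_e)=q^*(t_e)$. By Lemma \ref{L:genodd} this suffices.

Since $t_\mu=1$ in $\Mod(N)$, we have $\prod_jt_{\mu^j}=1$. By (T1), each $\mu^j$ is trivial or isotopic to another $\mu^l$. So there is a surface $R^j$ which is either a disc, a once-punctured disc or a M\"obius band bounded by $\mu^j$, or an annulus bounded by $\mu^j\cup\mu^l$. None of these contains a one-holed torus. Hence the interior of $R^j$ misses every $\Sigma^i$. In the annulus case it follows that $l$ is unique and that $t_{\mu^j}t_{\mu^l}=1$. This equation means that $\Sigma^j\cup R^j\cup\Sigma^l$ has an orientation which agrees with that of $\Sigma^j$ and disagrees with that of $\Sigma^l$.

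Both $2$-chains in \eqref{E:sign} are conjugate in $\Mod(N)$ to $(t_{y_2},t_{x_2})$, whose image we know. Therefore $\varphi(t_e)$ is a product of $k$ Dehn twists $t_\gamma$, $\gamma\in\C$, about disjoint curves. Isotope $\C$ into minimal position with all copies of $x_0,x_1,x_2,c,y_1,y_2$. This is possible because these copies form no bigons with each other. By (T1), $\C$ misses the copies of $x_0,x_1,x_2,c$. By \eqref{E:sign}, it crosses each $y_i^j$ exactly once, and each $\gamma\in\C$ has the following property.
\begin{itemize}
\item[($*$)] The curve $\gamma$ crosses exactly one $y_1^j$ and exactly one $y_2^l$. The twist $t_\gamma$ is right-handed for $\Sigma^j$ at the first crossing, and left-handed for $\Sigma^l$ at the second.
\end{itemize}
Fix $l$, and let $\gamma$ be the curve crossing $y_2^l$. By ($*$) it does not lie in $\Pi^l$. So it lies in $V^l\cup R^l$ or, when $R^l$ is an annulus, in the union of $R^l$ with the two adjacent copies of $V$. If $R^l$ were a disc or a once-punctured disc, then $\Sigma^l\cup R^l$ would be orientable, contrary to ($*$). Two cases remain.

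Suppose that $R^l$ is a M\"obius band. Cut $V^l\cup R^l$ along $\alpha_1^l$ and $\alpha_2^l$. We get a M\"obius band bounded by a copy of the octagon \eqref{E:oct}. The curve $\gamma$ becomes two disjoint arcs, with one endpoint on each $\alpha$-side. By ($*$), transport along either arc reverses the orientation of $\Sigma^l$, so both arcs are spanning. The endpoints of two disjoint spanning arcs of a M\"obius band alternate. Hence each arc joins opposite sides of the octagon.

Suppose that $R^l$ is an annulus between $\mu^j$ and $\mu^l$. Cut $V^j\cup R^l\cup V^l$ along the four copies of the arcs $\alpha_i$. We get an annulus bounded by two copies of the octagon, and $\C$ meets it in four disjoint arcs, with one endpoint on each $\alpha$-side. By ($*$), each arc joins an $\alpha_1$-side of one octagon to an $\alpha_2$-side of the other. By the description of the orientations above, an orientation of $\mu$ lifts to parallel orientations of $\mu^j$ and $\mu^l$. So the arcs match the $\alpha$-sides of the two octagons by a rotation of the cyclic sequence
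\[(\alpha_2^+,\alpha_1^+,\alpha_1^-,\alpha_2^-).\]
The only rotation that changes every lower index is the half-turn. Again each arc joins sides that are opposite in \eqref{E:oct}.

In both cases we may isotope $\C$ so that it coincides with $q^{-1}(e)$ on the copies of $\Sigma$ and meets $R^l$ in spanning arcs. The endpoints of each such arc project to the endpoints of an arc of $e\cap M$. Extend $q$ over these arcs. They cut $R^l$ into two or four rectangles, and $q$ maps the boundary of each of them homeomorphically onto the boundary of one of the two rectangles into which $e$ cuts $M$. Extend $q$ over the rectangles. In the first case we obtain a homeomorphism $\Sigma^l\cup R^l\to N$. In the second we obtain an orientable connected double cover $\Sigma^j\cup R^l\cup\Sigma^l\to N$.

Thus $q$ is now an embedded cover of $N$ with $q^{-1}(e)=\C$. The multitwists $\varphi(t_e)$ and $q^*(t_e)$ have the same curves, and the same directions at the crossings with $q^{-1}(y_1)$. So they are equal.
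\end{proof}

\begin{Lemma}\label{L:even}
If $g$ is even, then $\varphi=q^*$ on $\T(N)$ for some embedded cover $q$ of $N$.
\end{Lemma}
\begin{proof}
Let $M'$ be one of the two M\"obius bands complementary to $\Sigma$. Since $g-2\ge 4$, we can choose a frame at $M'$ and a M\"obius band $M''$ disjoint from $F\cup E$. Let $N'$ and $N''$ be the closures of the complements of $M'$ and $M''$. Both are homeomorphic to $N_{g-1,n+1}$.

By Lemma \ref{L:odd} there is an embedded cover $q_1\colon Y_1\to N'$ with $\varphi=q_1^*$ on $\T(N')$. Some $f\in\Mod(N)$ carries $N'$ to $N''$. Transporting $q_1$ by $f$ and $\varphi(f)$, we get an embedded cover $q_2$ of $N''$ with $\varphi=q_2^*$ on $\T(N'')$. By Lemma \ref{L:frame} we may assume that $q_1$ and $q_2$ coincide over $F$.

Each component of $q_2^{-1}(M')$ is a M\"obius band or an annulus with boundary in $\partial Y_1$. It cannot contain a component of $Y_1$, so its interior misses $Y_1$. Hence $q_1$ and $q_2$ combine to a covering
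\[q\colon Y=Y_1\cup q_2^{-1}(M')\to N.\]
Since $F$ is nonorientable, its preimage in each component of the total space of $q_1$ or $q_2$ is connected. So attaching $q_2^{-1}(M')$ does not join different components of $Y_1$, and each component of $Y$ has degree $1$ or $2$. A component of degree $2$ is the union of a component of $Y_1$ and a component of $q_2^{-1}(F\cup M')$. These are orientable and have connected intersection, so their union is orientable. Thus $q$ is an embedded cover of $N$.

As $F$ is nonorientable, $F\cup M'$ contains a two-sided curve $a$ meeting $M'$ in one spanning arc. The complement of $a\cup M'$ contains $M''$. We have $\varphi=q^*$ on $\T(N')$ and $\varphi(t_a)=q_2^*(t_a)=q^*(t_a)$. Lemma \ref{L:geneven} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
Let $q\colon Y\to N$ be given by Lemma \ref{L:odd} or \ref{L:even}. Choose a frame, and a crosscap transposition $u$ supported in its neighbourhood $F$.

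Suppose that $w\in\Mod(S)$ centralizes $q^*(\T(N))$. The embedded cover $qw^{-1}\colon w(Y)\to N$ induces the homomorphism $f\mapsto wq^*(f)w^{-1}$. By Lemma \ref{L:frame} it coincides with $q$ over $F$, up to isotopy. Hence $w$ commutes with $q^*(u)$, and so with the whole image of $q^*$.

For $f\in\Mod(N)$ put $z_f=q^*(f)^{-1}\varphi(f)$. Since $\T(N)$ is normal, $z_f$ centralizes $q^*(\T(N))$, and therefore the image of $q^*$. It follows that $f\mapsto z_f$ is a homomorphism. It is trivial on $\T(N)$, so $\varphi$ is standard with $z=z_u$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:exp} and \ref{T:multi}]
Nonseparating curves of $\Sigma$ are good, and their twists generate $\Mod(\Sigma)$. So in both theorems the restriction of $\varphi$ to $\Mod(\Sigma)$ takes values in $\PMod(S)$ and satisfies (a) or (b) of Theorem \ref{T:DP}. By that theorem or Lemma \ref{L:descent}, it is induced by an embedded cover. Apply Proposition \ref{P:key}.
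\end{proof}

\begin{proof}[Proof of Corollary \ref{C:closed}]
By Theorem \ref{T:exp}, $\varphi$ is standard. The surface $Y$ is closed and nonempty, so $Y=S$. If $q$ is a homeomorphism, then $z=1$, because $\Mod(N_g)$ has trivial center \cite[Corollary 6.3]{St1}.

Let $q$ be the double cover, with involution $\tau$. By Lemma \ref{L:frame}, one of $z$ and $z\tau$, say $w$, is represented by a map equal to the identity on $q^{-1}(F)$. Then $w$ fixes both lifts of $c$. As it centralizes the image of $q^*$, it fixes the isotopy class of each lift of every good curve. These lifts fill $S$, so $w$ has finite order. Being the identity on a one-holed torus, $w$ is trivial.
\end{proof}

\begin{Remark}\label{R:bound}
The covering construction of \cite{IM} shows that Theorem \ref{T:exp} fails for some $S$ of genus $2^{g-1}(g-2)+1$. Let $S\to N_g$ be the cover with deck group $H_1(N_g;\Z/2)$. View $N_{g,1}$ as the complement of a disc in $N_g$, and lift its homeomorphisms so as to fix a chosen preimage of that disc. For a good curve $a$, the resulting homomorphism $\Mod(N_{g,1})\to\Mod(S)$ sends $t_a^4$ to a nontrivial multitwist with exponents $\pm 2$. A standard homomorphism gives exponents $\pm 4$.
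\end{Remark}

\section{Endomorphisms of $\Mod(N_g)$}

We now prove Theorem \ref{T:endo}. Let $N=N_g$ with $g\ge 5$, and let $\varphi$ be an endomorphism of $\Mod(N)$ with nonabelian image. By \cite[Lemma 3.3]{Sz}, the images of the two twists of a $2$-chain do not commute. In three lemmas we show that $\varphi$ sends twists about good curves to Dehn twists.

\begin{Lemma}\label{L:infinite}
If $a$ is good, then $\varphi(t_a)$ has infinite order.
\end{Lemma}
\begin{proof}
By \cite{BC} and Nielsen realization, a finite subgroup of $\Mod(N)$ acts faithfully on a Riemann surface of genus $g-1$. So its order is at most $84(g-2)\le 168\rho$ by Hurwitz's theorem. If it is abelian, its order is at most $4g\le 8\rho+8$ \cite{Ma}.

The surface $\Sigma\subset N$ contains a chain of $2\rho+1$ curves, that is, a sequence in which consecutive curves meet once and the others are disjoint. The images $\sigma_1,\dots,\sigma_{2\rho+1}$ of their twists satisfy the relations of the braid group $\mathcal{B}_{2\rho+2}$. Suppose that they have finite order. Let $k\ge 2$ be the least positive integer such that $\sigma_1^k$ commutes with $\sigma_2$. The pairs $(\sigma_i,\sigma_{i+1})$ are all conjugate, and $\sigma_i\sigma_{i+1}$ conjugates $\sigma_i$ to $\sigma_{i+1}$. Hence $\zeta=\sigma_i^k$ does not depend on $i$, and it commutes with all $\sigma_i$.

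If $\sigma_{2j-1}^l\in\langle\sigma_1,\sigma_3,\dots,\sigma_{2j-3}\rangle$, then $\sigma_{2j-1}^l$ commutes with $\sigma_{2j}$, so $k$ divides $l$. The finite abelian group $\langle\sigma_1,\sigma_3,\dots,\sigma_{2\rho-1}\rangle$ therefore has order at least $k^\rho$. The inequality $k^\rho\le 8\rho+8$ leaves three cases. In each we use a finite quotient $\mathcal{B}_m(k)$ of $\mathcal{B}_m$, obtained by killing the $k$-th powers of the generators \cite{Co,LT}. Note that $\zeta$ has finite order, and that a nonabelian group is not cyclic modulo a central subgroup.

Suppose $k=2$. Modulo $\zeta$, the $\sigma_i$ generate a noncyclic quotient of the symmetric group $\mathfrak{S}_{2\rho+2}$. So they generate a finite group of order at least $(2\rho+2)!>168\rho$.

Suppose $k=3$ and $\rho\le 3$. Modulo $\zeta$, the elements $\sigma_1,\dots,\sigma_4$ generate a noncyclic quotient of $\mathcal{B}_5(3)\cong\Z/3\times\mathrm{Sp}_4(\mathbb{F}_3)$. So they generate a finite group of order at least $|\mathrm{PSp}_4(\mathbb{F}_3)|=25920>168\rho$.

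Suppose $k=4$ and $\rho=2$. The group $\mathcal{B}_3(4)$ has order $96$ and central quotient $\mathfrak{S}_4$. So $H_1=\langle\sigma_1,\sigma_2\rangle$ and $H_2=\langle\sigma_4,\sigma_5\rangle$ are finite. The central quotient of $H_i$ is a quotient of $\mathfrak{S}_4$ containing an element of order $4$, hence it is $\mathfrak{S}_4$. As $H_1$ and $H_2$ commute, $H_1H_2$ is finite and maps onto $\mathfrak{S}_4\times\mathfrak{S}_4$. Its order is at least $576>168\rho$.

Each case contradicts the Hurwitz bound.
\end{proof}

The next lemma is a version of an observation of Bridson \cite{Br}.

\begin{Lemma}\label{L:root}
If $a$ is good, then some positive power of $\varphi(t_a)$ is a multitwist.
\end{Lemma}
\begin{proof}
Suppose not. By the Nielsen--Thurston classification, a power of the lift $f\in\Mod(\Sigma_{g-1})$ of $\varphi(t_a)$ has pseudo-Anosov components. Let $L_1,\dots,L_m$ be their attracting measured laminations. Each $h$ in the centralizer of $f$ sends $L_i$ to a positive multiple $s_i(h)L_j$ of some $L_j$. The map $h\mapsto\sum_i\log s_i(h)$ is a homomorphism from this centralizer to $\mathbb{R}$, and it is positive on $f$.

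Cutting $N$ along $a$ gives $N_{g-2,2}$. The image of $\Mod(N_{g-2,2})$ in $\Mod(N)$ contains $t_a$ and centralizes it. We obtain a nonzero homomorphism $\Mod(N_{g-2,2})\to\mathbb{R}$. But this group has finite abelianization, since $g-2\ge 3$ \cite[Theorem 6.21]{St3}.
\end{proof}

Put $\xi=\lfloor 3(g-2)/2\rfloor$. Let $\C$ be a set of disjoint, nontrivial, pairwise nonisotopic two-sided curves on $N$, and let $T_\C$ be the group generated by their twists. We need two facts.
\begin{itemize}
\item[(P1)] We have $|\C|\le\xi$. If $|\C|=\xi$, then $\C$ cuts $N$ into copies of $\Sigma_{0,3}$ and $N_{1,2}$, and $T_\C$ has finite index in the stabilizer of $\C$ \cite[Section 2 and Lemma 3.5]{IP}.
\item[(P2)] If $|\C|=\xi$ and all curves of $\C$ lie in one $\Mod(N)$-orbit, then for every $l\ge 1$ the centralizer of $\{t_\gamma^l:\gamma\in\C\}$ is $T_\C$ \cite[Lemmas 2.1 and 2.3]{ASz}.
\end{itemize}

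Two commuting multitwists can be written as $f=\prod_{\gamma\in\C}t_\gamma^{m_\gamma}$ and $f'=\prod_{\gamma\in\C}t_\gamma^{m'_\gamma}$ with a common $\C$. We set
\[\langle f,f'\rangle=\sum_{\gamma\in\C}m_\gamma m'_\gamma.\]
By (T1), this number depends neither on $\C$ nor on the chosen directions of the twists. It is invariant under simultaneous conjugation.

Call disjoint two-sided curves $a,b$ \emph{independent} if some element of $\Mod(N)$ centralizes one of $t_a,t_b$ and conjugates the other to its inverse. Conjugating by the image of that element changes the sign of the inner product. Thus, for independent $a$ and $b$,
\begin{equation}\label{E:orth}
\langle\varphi(t_a)^k,\varphi(t_b)^l\rangle=0\quad\text{whenever both entries are multitwists.}
\end{equation}
Each of the following conditions implies that $a$ and $b$ are independent.
\begin{itemize}
\item[(I1)] Some one-sided curve crosses $a$ once and misses $b$.
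\item[(I2)] All components of the surface cut along $a\cup b$ are nonorientable.
\end{itemize}
For (I1) use a crosscap transposition. For (I2) use a homeomorphism of the cut surface that reflects both copies of $a$ and fixes both copies of $b$.

\begin{Lemma}\label{L:twist}
The endomorphism $\varphi$ sends every $2$-chain to a $2$-chain. In particular, if $a$ is good, then $\varphi(t_a)$ is a Dehn twist.
\end{Lemma}
\begin{proof}
Build $N$ by gluing, in a cycle, $r=\lfloor(g-2)/2\rfloor$ blocks $K_1,\dots,K_r$ homeomorphic to $N_{2,2}$, together with one block $N_{1,2}$ if $g$ is odd. There are at least two blocks. In $K_i$ choose disjoint curves $c_i,d_i$ cutting it into two pairs of pants, each containing one component of $\partial K_i$. There is a one-sided curve $m_i\subset K_i$ crossing each of $c_i,d_i$ once.

Let $\mathcal{P}$ consist of the gluing curves and all $c_i,d_i$. These are $\xi$ good curves. They are pairwise independent: (I2) applies to two gluing curves and to a pair $c_i,d_i$, and (I1) applies, with some $m_i$, to all other pairs.

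By Lemmas \ref{L:infinite} and \ref{L:root}, there is $k\ge 1$ such that $v_p=\varphi(t_p)^k$ is a nontrivial multitwist for every good curve $p$. By \eqref{E:orth}, the elements $v_p$, $p\in\mathcal{P}$, are pairwise orthogonal. Let $a$ be a component of $\partial K_1$, and set
\[\C=\bigcup_{p\in\mathcal{P}\setminus\{a\}}\C(v_p).\]
We claim that $|\C|<\xi$.

On one side of $a$ lies the pair of pants bounded by $a,c_1,d_1$. On the other side lies either a pair of pants bounded by $a$ and two curves $b,b'\in\mathcal{P}$, or the block $N_{1,2}$. In the latter case let $b$ be the second boundary curve of the block, and remove from the block a M\"obius band with boundary $b'$. In both cases we get a four-holed sphere $X$ containing $a$, bounded by $c_1,d_1,b,b'$. It carries a lantern relation
\begin{equation}\label{E:lantern}
t_at_xt_{x'}=t_{c_1}t_{d_1}t_bt_{b'},
\end{equation}
where $x$ and $x'$ each cross $m_1$ once. By (I1), $x$ and $x'$ are independent of $b$. So are $a$, $c_1$ and $d_1$, and so is $b'$ unless $t_{b'}=1$.

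The group $G=\varphi(\Mod(X))$ centralizes $v_p$ for all $p\in\mathcal{P}\setminus\{a\}$, so it preserves $\C$. Suppose $|\C|=\xi$. By (P1), $G\cap T_\C$ is a normal subgroup of finite index in $G$. The homomorphism $\langle\,\cdot\,,v_b\rangle$ on this subgroup is invariant under conjugation by $G$. By transfer, it extends to a homomorphism $\lambda\colon G\to\mathbb{Q}$. By \eqref{E:orth}, $\lambda\varphi$ vanishes on every twist in \eqref{E:lantern} other than $t_b$. Hence it vanishes on $t_b$ too. This contradicts $\lambda(v_b)=\langle v_b,v_b\rangle>0$, and the claim follows.

The $\xi-1$ orthogonal elements $v_p$, $p\in\mathcal{P}\setminus\{a\}$, now show that $|\C|=\xi-1$, and they span $T_\C\otimes\mathbb{Q}$. Since $v_a$ is orthogonal to all of them, $\C(v_a)$ contains no curve of $\C$. By (P1), $\C(v_a)$ is a single curve. By conjugacy, $\C(v_p)$ is a single curve $\gamma_p$ for every good $p$, and these curves lie in one orbit. The $\xi$ curves $\gamma_p$, $p\in\mathcal{P}$, are distinct by orthogonality. So (P2) shows that $\varphi(t_a)$ is a multitwist about them. Its $k$-th power is $v_a$, hence it is a power of $t_{\gamma_a}$. The same then holds for every good curve.

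Finally, let $(t_p,t_{p'})$ be a $2$-chain. If $\gamma_p=\gamma_{p'}$, then this holds for all $2$-chains. But some two-sided curve runs around the cycle of blocks, crossing each gluing curve once. Two gluing curves would then have the same curve $\gamma$, a contradiction. So $\gamma_p\ne\gamma_{p'}$, and (T2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:endo}]
Let $\varphi$ have nonabelian image. The surface $\Sigma$ is a regular neighbourhood of a chain $a_1,\dots,a_{g-1}$. Orient $\Sigma$ and use right-handed twists. Let $d,d'$ be the boundary curves of a neighbourhood of $a_1\cup a_2\cup a_3$. Both cross $a_4$ once. The twists $t_{a_i}$ and $t_d$ generate $\Mod(\Sigma)$; see \cite[Section 4.4]{FM} or \cite[Section 2]{LP}.

By Lemma \ref{L:twist} and (T1), the $\varphi(t_{a_i})$ are twists about the curves of a chain, right-handed for one orientation of its neighbourhood. So there is an embedding $\iota\colon\Sigma\to N$ with $\varphi(t_{a_i})=t_{\iota(a_i)}$ for all $i$, where $\iota(\Sigma)$ is oriented by $\iota$. The chain relation $(t_{a_1}t_{a_2}t_{a_3})^4=t_dt_{d'}$ gives
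\[\varphi(t_d)\varphi(t_{d'})=t_{\iota(d)}t_{\iota(d')}.\]
Each side is a product of two commuting Dehn twists. The twists on the right do not cancel, because each forms a $2$-chain with $t_{\iota(a_4)}$. By (T1), $\varphi(t_d)$ is one of them. The hyperelliptic involution of $\Sigma$ preserves the orientation and each $a_i$, and it exchanges $d$ and $d'$. Composing $\iota$ with it if necessary, we get $\varphi(t_d)=t_{\iota(d)}$.

Thus $\iota$ induces the restriction of $\varphi$ to $\Mod(\Sigma)$, and $\varphi$ is standard by Proposition \ref{P:key}. The total space of its cover is a nonempty closed subsurface of $N$, so $q$ is a homeomorphism of $N$. Then $z$ is central in $\Mod(N)$, hence trivial \cite[Corollary 6.3]{St1}. So $\varphi$ is inner.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:endo}]
For $g\le 2$ the group is finite, and for $g\ge 5$ we apply Theorem \ref{T:endo}.

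The group $\Mod(N_4)$ maps onto the infinite dihedral group \cite{Sz}. It also contains one. Indeed, view $N_4$ as a sphere with four crosscaps, exchanged in pairs by a half-turn. The half-turn conjugates the twist about the curve through one pair to its inverse. We obtain an endomorphism with infinite dihedral image, which is not an automorphism.

For $g=3$ we have $\Mod(N_3)\cong\mathrm{GL}_2(\Z)$ \cite{BC}. This group is generated by the isometry groups $A$ and $B$ of the forms $x^2+y^2$ and $x^2+xy+y^2$, which are dihedral of orders $8$ and $12$. Let $s$ exchange the coordinates. Then $C=A\cap B=\{\pm 1,\pm s\}$, and $B=\langle C,r\rangle$ with $r$ of order $3$.

Let $\varphi$ be an endomorphism with infinite image. Then $\varphi(r)\ne 1$, and after a conjugation $\varphi(r)$ generates $\langle r\rangle$. The normalizer of $\langle r\rangle$ is $B$, so $\varphi(B)\subset B$. After a conjugation in $B$ we have $\varphi(s)=\pm s$. The maximal finite subgroups containing $\varphi(s)$ are $A$ and the isometry groups of $x^2\pm xy+y^2$. In the last two, every $2$-subgroup containing $\varphi(s)$ lies in $C$. Hence $\varphi(A)\subset A$. As the image is infinite, $\varphi(A)\not\subset C$. Any element of $A\setminus C$ generates $A$ together with $\varphi(s)$, so $\varphi(A)=A$ and $\varphi$ is surjective. Since $\mathrm{GL}_2(\Z)$ is Hopfian, $\varphi$ is an automorphism.
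\end{proof}

\end{document}
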